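\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{The non-Abelian Kuramoto model: Finding its synchronization transitions with M\"obius transformations and hyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Lohe's non-Abelian Kuramoto model in the continuum limit. Each oscillator is an $n\times n$ unitary matrix with its own random Hamiltonian, and different Hamiltonians need not commute. We show that when the Hamiltonians follow a matrix Cauchy law with center $H_0$ and width $\Gamma$, the order parameter $Z$ asymptotically obeys a closed matrix differential equation, whatever the initial density. The reason is that the oscillators move by M\"obius transformations of the matrix ball, and these become hyperbolic contractions when the Hamiltonian is made complex. The reduction determines the phase diagram. Let $\gamma_1\le\dots\le\gamma_n$ be the imaginary parts of the eigenvalues of $H_0+i\Gamma$. For coupling $K\le2\gamma_1$, every initial density has $Z\to0$. For larger $K$ and an open dense set of initial densities, $ZZ^*$ converges to an explicit matrix whose rank goes up at each $K=2\gamma_j$ and whose trace is $\sum_j(1-2\gamma_j/K)_+$. We also prove that the model with Gaussian Hamiltonians has both an incoherent phase and coherent solutions.
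\end{abstract}

\maketitle

\begin{quotation}
A large population of coupled oscillators with different frequencies begins to synchronize at a definite coupling strength. For the Kuramoto model with Lorentzian frequencies, this transition can be described exactly. In the non-Abelian version of the model, phases become unitary matrices and frequencies become Hermitian matrices. Here we show that this version can be solved too. The solution has a feature with no scalar counterpart: synchronization can set in one direction at a time, through as many as $n$ transitions, whose locations are the decay rates of a single non-Hermitian Hamiltonian.
\end{quotation}

\section{Introduction}

Kuramoto's model of coupled phase oscillators\cite{kuramoto} owes much of its influence to a formula. If the natural frequencies are Lorentzian with width $\gamma$, and the coupling $K$ exceeds $2\gamma$, then the order parameter has squared modulus $1-2\gamma/K$. Kuramoto obtained this by looking for steady states. Ott and Antonsen\cite{oa08,oa09} later found the differential equation behind it and showed that it governs the long-time dynamics. Their reduction, like the earlier one of Watanabe and Strogatz,\cite{ws} comes from the action of the M\"obius group on the unit disc.\cite{mms}

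In 2009, Lohe\cite{lohe09,lohe10} replaced the circle by the unitary group $U(n)$ and proposed the result as a model of quantum synchronization. His simulations showed that oscillators with different Hamiltonians synchronize once the coupling is strong enough. Kuramoto's questions then arise again. Is there a transition in the infinite population? Where is it, and how much coherence appears beyond it?

The rigorous theory has concentrated on identical Hamiltonians and on strong coupling.\cite{haryoo,golseha,deville,bronski,lohe19} We know of no result that locates a transition for non-commuting random Hamiltonians. The obstacles are easy to see. The mean field need not commute with the Hamiltonians, so the motion of a single oscillator cannot be split into scalar phases. And the mixing that drives the scalar theory is incomplete, because a free oscillator explores at most $n$ of the $n^2$ dimensions of $U(n)$.

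Our starting point is the work of Lipton, Mirollo, and Strogatz\cite{lms} on identical oscillators on a sphere. They regard the sphere as the boundary of a hyperbolic ball. The motion is then generated by isometries of the ball, and a Poisson density of oscillators is tracked by a single interior point. We apply this idea to $U(n)$, which lies on the boundary of the ball of matrices of norm less than one. We then let the Hamiltonian become complex, which turns the isometries into contractions.

This leads to the following answer. For Hamiltonians in the Cauchy ensemble with center $H_0$ and width $\Gamma$, the order parameter asymptotically obeys
\begin{equation}
\dot Z=(iH_0-\Gamma)Z+\frac K2\,(Z-ZZ^*Z).\label{reduced}
\end{equation}
For an open dense set of initial densities,
\begin{equation}
\lim_{t\to\infty}\tr ZZ^*=\sum_{j=1}^n\Bigl(1-\frac{2\gamma_j}{K}\Bigr)_+,\label{formula}
\end{equation}
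where the $\gamma_j$ are the imaginary parts of the eigenvalues of $H_0+i\Gamma$, and $x_+=\max(x,0)$. No smallness or smoothness of the initial density is required. Section III derives \eqref{reduced}, and Section VI proves \eqref{formula}.

\section{Preliminaries}

\subsection{The non-Abelian Kuramoto model}

Lohe's equations can be written as
$$
\dot U_j=iH_jU_j+\frac K2\,(Z-U_jZ^*U_j),\qquad Z=\frac1N\sum_{k=1}^NU_k,
$$
where $U_j\in U(n)$, $K>0$, and $H_j$ belongs to the space $\mathcal H$ of Hermitian $n\times n$ matrices. For $n=1$ this is the Kuramoto model. Throughout, $\|\cdot\|$ is the operator norm and $\Imag W=(W-W^*)/2i$.

It helps to treat the mean field at first as a given input. Let $u(t)$ be a continuous matrix function with $\|u\|\le M$. For $\Imag W\ge0$ and $\|X\|\le1$, let $\Phi_t^W(X)$ be the solution of
\begin{equation}
\dot\alpha=iW\alpha+u-\alpha u^*\alpha,\qquad\alpha(0)=X.\label{riccati}
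\end{equation}
Lemma 1 will show that the solution stays in the closed unit ball.

In the continuum limit,\cite{golseha} an initial state is a probability measure $\nu$ on $\mathcal H\times U(n)$. Its first marginal $\mu$ is the law of the Hamiltonians. The order parameter is determined by
\begin{equation}
Z(t)=\int\Phi_t^H(X)\,d\nu(H,X),\qquad u=\frac K2Z.\label{model}
\end{equation}
Since $\|e^{iWt}\|\le1$, Gronwall's inequality shows that two inputs $u,\tilde u$ bounded by $M$ give
$$
\|\Phi_t^W(X)-\tilde\Phi_t^W(X)\|\le2\int_0^te^{2M(t-s)}\|u-\tilde u\|\,ds,
$$
uniformly in $W$ and $X$. Picard iteration then gives a unique global solution of \eqref{model}. On bounded time intervals, it is Lipschitz in $\nu$ for the total variation distance.

We call $\nu$ \emph{admissible} if $d\nu=f(H,X)\,dH\,dm(X)$ for some probability measure $m$ on $U(n)$. This covers every joint density, with $m$ equal to Haar measure $dX$. It also covers every state in which $H$ has a density and $X$ is independent of $H$.

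\subsection{M\"obius transformations of the matrix ball}

Equation \eqref{riccati} is solved by a M\"obius transformation,
$$
\Phi_t^W(X)=(aX+b)(cX+d)^{-1},
$$
whose $2n\times2n$ coefficient matrix is the fundamental solution of the linear system with generator
$$
\begin{pmatrix}iW&u\\u^*&0\end{pmatrix}.
$$
For Hermitian $W$, this generator belongs to the Lie algebra of $U(n,n)$. That group acts on the open unit ball by isometries of the hyperbolic metric
$$
\|(I-\alpha\alpha^*)^{-1/2}\,d\alpha\,(I-\alpha^*\alpha)^{-1/2}\|.
$$
When $\Imag W>0$, the flow contracts this metric. We need a form of the contraction that allows one trajectory to start on the boundary. Set
$$
D_t(W,X)=\Phi_t^W(X)-\Phi_t^W(0).
$$

\begin{lemma}
If $\Imag W\ge0$, the flow \eqref{riccati} preserves the closed unit ball. If $W$ is Hermitian, it preserves $U(n)$. If $\Imag W\ge yI$ with $y>0$, then for $\|X\|\le1$ and $t\ge1$,
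\begin{equation}
\|D_t(W,X)\|\le\frac{e^M}{\sqrt{2y}}\,e^{-y(t-1)}.\label{contract}
\end{equation}
\end{lemma}

\begin{proof}
Write $\alpha=\Phi_t^W(X)$, $\beta=\Phi_t^W(0)$, and $A=iW-\alpha u^*$. Define $L$ and $R$ by
$$
\dot L=AL,\qquad\dot R=-Ru^*\beta,\qquad L(0)=R(0)=I.
$$
The difference $D=\alpha-\beta$ satisfies $\dot D=AD-Du^*\beta$, so $D=LXR$.

The matrix $S=I-\alpha\alpha^*$ satisfies
$$
\dot S=AS+SA^*+2\Imag W.
$$
Hence $G=L^{-1}S(L^*)^{-1}$ satisfies
$$
\dot G=2L^{-1}(\Imag W)(L^*)^{-1}\ge0.
$$
Thus $S$ stays nonnegative, which gives global existence and invariance of the ball. If $\Imag W=0$ and $S(0)=0$, then $S$ stays zero.

Now suppose $\Imag W\ge yI$. Since $S\le I$,
$$
\dot G\ge2y(L^*L)^{-1}\ge2yG.
$$
Also $A+A^*\le2MI$, so $\|L\|\le e^M$ on $[0,1]$. Therefore $G(1)\ge2ye^{-2M}I$, and for $t\ge1$,
$$
(L^*L)^{-1}\ge G\ge2ye^{-2M}e^{2y(t-1)}I.
$$
So $\|L\|$ is bounded by the right side of \eqref{contract}.

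It remains to show that $\|R\|\le1$. The matrix $S'=I-\beta^*\beta$ satisfies
$$
\dot S'=2\beta^*(\Imag W)\beta-S'u^*\beta-\beta^*uS'.
$$
It follows that $(R^*)^{-1}S'R^{-1}$ is nondecreasing. It starts at $I$, so $R^*R\le S'\le I$.
\end{proof}

For a fixed input $u$, the right side of \eqref{riccati} is a polynomial in $W$ and $\alpha$. So $\Phi_t^W(X)$ is holomorphic in $W$ and $X$, and continuous up to $\Imag W=0$ and $\|X\|=1$.

\subsection{The Cauchy ensemble}

Fix $W=H_0+i\Gamma$, with $H_0$ Hermitian and $\Gamma$ positive definite. Let $V$ be a Haar-distributed unitary matrix. The \emph{Cauchy ensemble} $\mu_W$ is the law of
$$
H=H_0+\Gamma^{1/2}\,i(I+V)(I-V)^{-1}\,\Gamma^{1/2}.
$$
Its density is\cite{hua,brouwer}
\begin{equation}
g(H)=c_n\frac{(\det\Gamma)^n}{|\det(H-W)|^{2n}}.\label{density}
\end{equation}
For $n=1$ this is the Lorentzian. For $n\ge2$, two independent samples almost surely fail to commute.

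The property we need is the classical mean value formula.

\begin{lemma}
If $F$ is bounded and continuous on $\{\Imag W'\ge0\}$ and holomorphic in its interior, then $\int F\,d\mu_W=F(W)$.
\end{lemma}

\begin{proof}
In the definition of $H$, replace $V$ by $zV$ with $|z|<1$. The resulting matrix $H(z)$ has positive imaginary part, and $H(0)=W$. So $F(H(z))$ is bounded and holomorphic in the disc, and continuous up to the circle except at finitely many points. Its average over the circle is $F(W)$. Now average over $V$, using the invariance of Haar measure under $V\mapsto e^{i\theta}V$.
\end{proof}

The substitution $X\mapsto zX$ shows in the same way that
\begin{equation}
\int_{U(n)}F(X)\,dX=F(0)\label{haar}
\end{equation}
for $F$ holomorphic in the unit ball and continuous on its closure.

\section{Reduced Equations}

\subsection{Poisson initial states}

Given $\|Z_0\|<1$, let $\Psi$ be a M\"obius isometry of the ball with $\Psi(0)=Z_0$. It is holomorphic near the closed ball and restricts to a diffeomorphism of $U(n)$. The image of Haar measure under $\Psi$ is the \emph{Poisson density} centered at $Z_0$.\cite{hua}

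Suppose that $X$ has this density and is independent of $H\sim\mu_W$. Applying \eqref{haar} to $\Phi_t^H\circ\Psi$, and then Lemma 2, gives
$$
Z(t)=\int\Phi_t^H(Z_0)\,d\mu_W(H)=\Phi_t^W(Z_0).
$$
So $Z$ itself solves \eqref{riccati}, with $u=KZ/2$. This is exactly \eqref{reduced}.

\subsection{Arbitrary initial states}

One might hope to show next that every state approaches a family of Poisson densities. For $n\ge2$ this is false. Already at $K=0$, each oscillator conserves the matrix $U^*HU$, so the population remembers its initial distribution forever. The order parameter nevertheless forgets it, for every law of $H$ with a density.

Let $P_y(\omega)=y/[\pi(\omega^2+y^2)]$. For a function $k$ on $\mathbb R$, write
$$
(k*f)(H,X)=\int k(\omega)f(H-\omega I,X)\,d\omega.
$$

\begin{theorem}
Let $\nu$ be admissible, with density $f$ and first marginal $\mu$. Then
$$
e(t)=Z(t)-\int\Phi_t^H(0)\,d\mu(H)
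$$
tends to zero. More precisely, for all $y>0$ and $t\ge1$,
\begin{equation}
\|e(t)\|\le2\|f-P_y*f\|_{L^1}+\frac{e^{K/2}}{\sqrt{2y}}\,e^{-y(t-1)}.\label{forget}
\end{equation}
If $\mu=\mu_W$, then $\alpha(t)=\Phi_t^W(0)$ satisfies $Z-\alpha=e$ and
\begin{equation}
\dot\alpha=B\alpha-\frac K2\alpha\alpha^*\alpha+\eta,\qquad B=iW+\frac K2I,\label{perturbed}
\end{equation}
with $\|\eta\|\le K\|e\|$.
\end{theorem}

\begin{proof}
We have $e(t)=\int D_tf\,dH\,dm$. Since $\|D_t\|\le2$, replacing $f$ by $P_y*f$ changes this integral by at most the first term of \eqref{forget}. The function $\omega\mapsto D_t(H+\omega I,X)$ is bounded and holomorphic in the upper half-plane. Poisson's formula therefore gives
$$
\int D_t\,(P_y*f)\,dH\,dm=\int D_t(H+iyI,X)\,d\nu.
$$
Lemma 1, with $M=K/2$, bounds this by the second term. Letting $t\to\infty$ and then $y\to0$ shows that $e\to0$.

If $\mu=\mu_W$, Lemma 2 gives $Z=\alpha+e$. Substituting $u=K(\alpha+e)/2$ in \eqref{riccati} gives \eqref{perturbed}, with $\eta=K(e-\alpha e^*\alpha)/2$.
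\end{proof}

\subsection{States that reduce in finite time}

Let $\mathcal F$ be the set of probability densities on $\mathcal H\times U(n)$, relative to $dH\,dX$, whose first marginal is \eqref{density}. Give it the $L^1$ metric. Let $\mathcal F_T$ consist of those $f\in\mathcal F$ for which
$$
\int D_tf\,dH\,dX=0
$$
for every $t\ge T$ and every bounded continuous input $u$. These sets are convex and increase with $T$. A solution that starts in $\mathcal F_T$ satisfies \eqref{reduced} exactly for $t\ge T$.

\begin{lemma}
The union of the sets $\mathcal F_T$ is dense in $\mathcal F$.
\end{lemma}

\begin{proof}
Approximate $f\in\mathcal F$ by $h=h_0+\delta g$, where $\delta>0$ and $h_0\ge0$ is continuous with compact support. Set $f'=gh/\!\int h\,dX$. Then $f'\in\mathcal F$ and
$$
\|f'-h\|_{L^1}\le\|f-h\|_{L^1}.
$$
The function $\varphi=f'-g$ is continuous, has compact support, and has mean zero in $X$. Also $f'\ge\delta'g$ for some $\delta'>0$.

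Choose a real Schwartz function $k$ with integral one and Fourier transform supported in $[-1,1]$. Let $k_\tau(\omega)=\tau k(\tau\omega)$. We claim that
$$
(k_\tau*\varphi-\varphi)/g\to0\quad\text{uniformly as }\tau\to\infty.
$$
On compact sets this follows from uniform continuity. At distance $\rho\ge1$ from the support of $\varphi$, we have $|k_\tau*\varphi|\le C_N(\tau\rho)^{-N}$ for every $N$, while $g\ge c(1+\|H\|)^{-2n^2}$. This proves the claim. So $f_\tau=g+k_\tau*\varphi$ belongs to $\mathcal F$ for large $\tau$, and it converges to $f'$.

By the Paley--Wiener theorem, $k$ is entire and
$$
|k(x+iy)|\le Ce^{|y|}(1+|x|)^{-2}.
$$
Move the contour in
$$
\int k_\tau(\omega)D_t(H+\omega I,X)\,d\omega
$$
to the line $\Imag\omega=y$. Lemma 1 bounds the result by $Cy^{-1/2}e^{-y(t-1-\tau)}$. Letting $y\to\infty$ shows that the integral vanishes for $t\ge\tau+1$. So $k_\tau*\varphi$ contributes nothing to $\int D_tf_\tau$. Neither does $g$, because $\int D_t\,dX=0$ by \eqref{haar}. Hence $f_\tau\in\mathcal F_{\tau+1}$.
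\end{proof}

\section{Gaussian Case}

Theorem 1 also has consequences when the equations do not close. Consider the Gaussian unitary ensemble, with density $g_G$ proportional to $\exp(-\tr H^2/2)$.

\begin{corollary}
For Gaussian Hamiltonians and $K<2/\sqrt{en}$, every admissible state has $Z(t)\to0$. For all sufficiently large $K$, the state in which every oscillator starts at $I$ has $Z(t)=r(t)I$ with $r(t)>1/2$ for all $t$.
\end{corollary}

\begin{proof}
Let $\beta=\Phi_t^{H+iyI}(0)$. Testing \eqref{riccati} against a top pair of singular vectors of $\beta$ shows that the right derivative of $\|\beta\|$ is at most
$$
-y\|\beta\|+(1-\|\beta\|^2)\|u\|.
$$
Thus $\|\beta(t)\|\le\int_0^te^{-y(t-s)}\|u(s)\|\,ds$, uniformly in $H$. In the integral of Theorem 1, shift the contour from $H$ to $H+iyI$. Since $|g_G(H+iyI)|=e^{ny^2/2}g_G(H)$, we obtain
$$
\limsup_{t\to\infty}\|Z\|\le\frac{Ke^{ny^2/2}}{2y}\limsup_{t\to\infty}\|Z\|.
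$$
The choice $y=n^{-1/2}$ proves the first assertion.

For the second, solve the scalar Kuramoto model with all phases initially zero and with frequencies $\lambda$ drawn from the mean eigenvalue density. This density is even, so the order parameter $r$ is real and $\dot\theta=\lambda-Kr\sin\theta$. By unitary invariance, $U=\exp(i\theta(H,t))$ solves the matrix model with $Z=rI$.

Choose $\lambda_0$ so that $[-\lambda_0,\lambda_0]$ carries at least nine tenths of the frequencies. As long as the corresponding phases lie in $[-\pi/4,\pi/4]$, we have $r\ge0.9/\sqrt2-0.1>1/2$. For $K\ge3\lambda_0$, their velocities then point strictly inward at both endpoints, so they never leave.
\end{proof}

\section{Relation to Previous Research}

The M\"obius structure of the identical model is known. Lohe\cite{lohe19} used linear fractional transformations to reduce systems of matrix Riccati equations, and Olshanetsky\cite{olsh} formulated such reductions on bounded symmetric domains. Our use of an interior point to carry a Poisson density follows Lipton, Mirollo, and Strogatz.\cite{lms} Recent work on the equilibria of matrix networks\cite{quantum} also assumes identical Hamiltonians.

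For different Hamiltonians, Ha and Ryoo\cite{haryoo} proved phase locking at strong coupling for suitable initial data. Golse and Ha\cite{golseha} justified the mean-field limit and obtained synchronization estimates at strong coupling. These results do not describe the onset of synchronization.

The closest reductions for heterogeneous populations concern spheres. Tanaka\cite{tanaka} extended the Ott--Antonsen residue calculation to complex spheres. Chandra, Girvan, and Ott\cite{cgo} found an invariant family of Poisson densities on real spheres, but their reduced system still has an equation for each rotation matrix.

Evaluating a response at a complex frequency is the idea of Ott and Antonsen.\cite{oa08} The matrix mean value formula goes back to Hua,\cite{hua} and is familiar in the theory of chaotic scattering.\cite{brouwer} For $n=1$, convergence to the reduced dynamics has been studied under various regularity assumptions.\cite{oa09,mirollo,df,kl} Theorem 1 is a matrix counterpart that needs only integrability. Lemma 3 is related to Dietert's\cite{dietert} analysis of domains of dependence in Fourier space.

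Finally, the unperturbed Riccati equation in the next section is classical in control theory. Its relation to invariant subspaces is described by Shayman,\cite{shayman} and one of our Lyapunov functions is due to Brockett.\cite{brockett} What we need in addition is control of the error $\eta$, and a way to transfer genericity from matrices to initial densities.

\section{The Synchronization Transitions}

From now on $\mu=\mu_W$. List the imaginary parts of the eigenvalues of $W$, with multiplicity, as
$$
0<\gamma_1\le\dots\le\gamma_n.
$$
The eigenvalues of $B$ then have real parts $K/2-\gamma_j$. Let $E_+$ be the sum of the generalized eigenspaces of $B$ for which this number is positive.

\subsection{Steady states}

If $Z$ solves \eqref{reduced}, then $Q=ZZ^*$ solves
\begin{equation}
\dot Q=BQ+QB^*-KQ^2.\label{Q}
\end{equation}
Let $Q\ge0$ be an equilibrium. If $Qv=0$, then $QB^*v=0$, so the range $E$ of $Q$ is invariant under $B$. Write $B_E$ for the restriction of $B$ to $E$. On $E$, the inverse $P=Q^{-1}$ satisfies
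\begin{equation}
B_E^*P+PB_E=KI.\label{lyap}
\end{equation}
Testing on eigenvectors shows that $E\subset E_+$. Conversely, each $B$-invariant subspace $E\subset E_+$ gives exactly one equilibrium. It vanishes on $E^\perp$, and on $E$ it equals
\begin{equation}
Q_E=\Bigl(K\int_0^\infty e^{-sB_E^*}e^{-sB_E}\,ds\Bigr)^{-1}.\label{QE}
\end{equation}
Multiplying \eqref{lyap} by $Q_E$ and taking the trace gives
$$
\tr Q_E=\frac2K\Real\tr B_E.
$$
We write $Q_+$ and $B_+$ when $E=E_+$. The rank of $Q_+$ is the number of indices with $2\gamma_j<K$, and its trace is the right side of \eqref{formula}.

\subsection{An example}

Take $n=2$ and
$$
H_0=\begin{pmatrix}0&J\\J&0\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}\gamma+\delta&0\\0&\gamma-\delta\end{pmatrix},
$$
with $0<\delta<\gamma$. The eigenvalues of $W$ are $i\gamma\pm\sqrt{J^2-\delta^2}$. If $|J|<\delta$, there are two transitions, at
$$
K=2\gamma\pm2\sqrt{\delta^2-J^2}.
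$$
Between them the order parameter has rank one. The transitions merge at $|J|=\delta$, and for larger $|J|$ there is only one, at $K=2\gamma$. So the mean Hamiltonian can move the threshold. In the scalar model, the mean frequency cannot.

\subsection{Analysis of dynamics}

We will show that $ZZ^*$ converges to $Q_+$ for typical initial densities. The proof rests on two lemmas about curves $\alpha(t)$ in the closed unit ball that satisfy \eqref{perturbed}.

Let $\Pi$ be the spectral projection of $B$ onto $E_+$. Put $Y=\Pi\alpha$, regarded as a map from $\mathbb C^n$ to $E_+$, and put $\alpha'=(I-\Pi)\alpha$. We will repeatedly use one consequence of the Arzel\`a--Ascoli theorem: if the errors $\eta$ tend to zero on growing time intervals, then translates of the curves subconverge to a bounded solution with $\eta=0$.

\begin{lemma}
For every $\varepsilon>0$ there are $\delta,T_0>0$ such that $\|\eta\|\le\delta$ on $[t-T_0,t]$ implies $\|\alpha'(t)\|\le\varepsilon$. In particular, $\eta\to0$ implies $\alpha'\to0$.
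\end{lemma}

\begin{proof}
By compactness, it suffices to show that a bounded solution $Q\ge0$ of \eqref{Q} on $(-\infty,0]$ has range in $E_+$.

The space $E_+^\perp$ is invariant under $B^*$, and the eigenvalues of $B^*$ there have nonpositive real parts. Choose an orthonormal basis $v_1,v_2,\dots$ of this space in which $B^*$ is upper triangular. Suppose $Qv_j\equiv0$ for $j<k$. Then $q=v_k^*Qv_k\ge0$ satisfies
$$
\dot q\le-K|Qv_k|^2\le-Kq^2.
$$
If $q$ were ever positive, it would blow up in backward time. So $q\equiv0$ and $Qv_k\equiv0$. Induction completes the proof.
\end{proof}

Suppose now that $E_+\ne\{0\}$. Let $\Sigma$ be the positive definite solution of $B_+\Sigma+\Sigma B_+^*=I$ on $E_+$. Whenever $Y$ is onto, define
$$
P=(YY^*)^{-1},\qquad\ell=\tr(\Sigma P).
$$

\begin{lemma}
Assume $\eta\to0$.

(a) If $\eta=0$ for $t\ge T$, then $\alpha\alpha^*\to Q_+$ if and only if $Y(T)$ is onto.

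(b) There are $\Lambda>\tr(\Sigma Q_+^{-1})$ and $\varepsilon>0$, depending only on $W$ and $K$, with the following property. If $\ell(T)<\Lambda$, and $\|\eta\|,\|\alpha'\|\le\varepsilon$ for all $t\ge T$, then $\alpha\alpha^*\to Q_+$.
\end{lemma}

\begin{proof}
First we show that $\alpha\alpha^*\to Q_+$ whenever $\ell$ is bounded for large $t$. By Lemma 4, any limit of translates gives a solution $Q$ of \eqref{Q} on $\mathbb R$ with range in $E_+$. Its inverse on $E_+$ is bounded and solves
$$
\dot P=KI-B_+^*P-PB_+.
$$
This linear equation is exponentially stable, so its only solution bounded on $\mathbb R$ is the constant $Q_+^{-1}$. The claim follows.

Next we estimate $\ell$. Applying $\Pi$ to \eqref{perturbed} gives
\begin{equation}
\dot Y=B_+Y-\frac K2Y\alpha^*\alpha+\Pi\eta,\label{Y}
\end{equation}
and therefore
\begin{align*}
\dot P={}&-PB_+-B_+^*P+KPY\alpha^*\alpha Y^*P\\
&-P\bigl(\Pi\eta\,Y^*+Y(\Pi\eta)^*\bigr)P.
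\end{align*}
Since $\alpha^*\alpha\le2Y^*Y+2\|\alpha'\|^2I$, the third term is at most $2K(I+\|\alpha'\|^2P)$. Since $\|Y^*P\|=\|P\|^{1/2}$, the last term has norm at most $C\|\eta\|\|P\|^{3/2}$. Multiplying by $\Sigma$ and taking the trace gives
\begin{equation}
\dot\ell\le-c\ell+C\bigl(1+\|\alpha'\|^2\ell+\|\eta\|\ell^{3/2}\bigr),\label{ell}
\end{equation}
where $c,C>0$ depend only on $W$ and $K$.

For (b), choose $\Lambda$ larger than both $2C/c$ and $\tr(\Sigma Q_+^{-1})$. For small $\varepsilon$, the right side of \eqref{ell} is negative at $\ell=\Lambda$. So $Y$ stays onto and $\ell$ stays below $\Lambda$.

For (a), equation \eqref{Y} with $\eta=0$ multiplies $Y$ on the left and right by invertible matrices. Its rank is therefore constant for $t\ge T$. If $Y$ is onto, then \eqref{ell} and $\alpha'\to0$ show that $\ell$ is bounded. Otherwise $YY^*$ stays singular and cannot converge to $Q_+$ on $E_+$.
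\end{proof}

\begin{theorem}
Let the Hamiltonians have law $\mu_W$, where $W=H_0+i\Gamma$ and $\Gamma>0$.

(a) If $K\le2\gamma_1$, then $Z(t)\to0$ for every admissible initial state.

(b) For every $K>0$, the initial densities for which $Z(t)Z(t)^*\to Q_+$ form an open dense subset of $\mathcal F$. Formula \eqref{formula} holds for all of them.

(c) If the $\gamma_j$ are distinct, then for every admissible initial state, $ZZ^*$ converges to one of the finitely many matrices \eqref{QE}. If $\Gamma=\gamma I$, then for every admissible initial state, each eigenvalue of $ZZ^*$ converges to $0$ or to $(1-2\gamma/K)_+$.
\end{theorem}

\begin{proof}
By Theorem 1, $Z-\alpha\to0$ and $\eta\to0$. If $K\le2\gamma_1$, then $E_+=\{0\}$ and Lemma 4 gives $\alpha\to0$. This proves (a), and also (b) and (c) in that range. Assume from now on that $K>2\gamma_1$. Let $\mathcal G\subset\mathcal F$ be the set in (b).

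\emph{Openness.} Take $f\in\mathcal G$. For any $\tilde f\in\mathcal F$,
$$
\|\tilde f-P_y*\tilde f\|_{L^1}\le\|f-P_y*f\|_{L^1}+2\|\tilde f-f\|_{L^1}.
$$
So \eqref{forget} makes the error $\eta$ as small as we like at all late times, uniformly for $\tilde f$ close enough to $f$. By Lemma 4, there are a time $T$ and a neighborhood of $f$ on which $\|\eta\|,\|\alpha'\|\le\varepsilon$ for all $t\ge T$. Here $\varepsilon$ comes from Lemma 5(b).

Increase $T$ until the solution from $f$ has $\ell(T)<\Lambda$. By continuous dependence on $[0,T]$, the same inequality holds on a smaller neighborhood. Lemma 5(b) puts that neighborhood in $\mathcal G$.

\emph{Density.} The Poisson initial state centered at $I/2$ solves \eqref{reduced} exactly. Lemma 5(a), applied to $Z$ itself, shows that it belongs to $\mathcal G$. So $\mathcal G$ is a nonempty open set. By Lemma 3, it contains a density $f_1$ in some $\mathcal F_T$.

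Let $f_0$ be any density in the dense set of Lemma 3, and increase $T$ so that $f_0\in\mathcal F_T$ as well. Then
$$
f_s=(1-s)f_0+sf_1\in\mathcal F_T,\qquad0\le s\le1.
$$
Let $Z_s$ be the corresponding order parameter, and set $Y_s=\Pi Z_s(T)$. By Lemma 5(a), $f_s\in\mathcal G$ exactly when $\det(Y_sY_s^*)\ne0$.

This determinant is real analytic in $s$. To see this, treat $U$ and $U^*$ as independent unknowns in \eqref{riccati} and its adjoint, with $u$ and $u^*$ given by their averages against $Kf_s/2$. In Duhamel form, $H$ enters only through unitary factors. The integrands are polynomials in $s$ and the unknowns, with bounds uniform in $(H,X)$. For real $s\in[0,1]$, the unknowns have norm one on $[0,T]$. Picard iteration and Gronwall's inequality therefore extend the solution holomorphically to a complex neighborhood of $[0,1]$.

The determinant is nonzero at $s=1$, so it has only finitely many zeros in $[0,1]$. Hence $f_s\in\mathcal G$ for all small $s>0$. This proves (b).

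\emph{The remaining solutions.} By Lemma 4, the matrix $Q=YY^*$ satisfies \eqref{Q} on $E_+$, up to an error that tends to zero. We first find a Lyapunov function for the unperturbed equation.

Under \eqref{Q}, the graph $\{(Qv,v):v\in E_+\}$ moves by the linear flow with generator
$$
\mathbf M=\begin{pmatrix}B_+&0\\KI&-B_+^*\end{pmatrix}.
$$
If the $\gamma_j$ are distinct, the eigenvalues of $\mathbf M$ have distinct real parts $\pm(K/2-\gamma_j)$. Choose an inner product in which its eigenvectors are orthonormal. Then $\mathbf M=\Delta+i\Delta'$, with $\Delta$ and $\Delta'$ real and diagonal.

Let $p$ be the orthogonal projection onto the graph, and set $V(Q)=\tr(\Delta p)$. The projection satisfies
$$
\dot p=(I-p)\mathbf Mp+p\mathbf M^*(I-p).
$$
Since $\tr(\Delta(I-p)\Delta'p)$ is real, it follows that
$$
\dot V=2\tr\bigl(p\Delta(I-p)\Delta p\bigr)\ge0.
$$
Equality holds only if $p$ commutes with $\Delta$. In that case the graph is spanned by eigenvectors of $\mathbf M$, so $Q$ is one of finitely many equilibria.

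Now restore the error. Consider a level of $V$ that contains no equilibrium. On the bounded part of that level, the unperturbed $\dot V$ has a positive lower bound. At late times the level can therefore be crossed only upward. All but finitely many levels are of this kind, so $V(Q(t))$ converges. Every limit of translates has constant $V$ and is thus an equilibrium. The limit set is connected, so it is a single equilibrium.

If $\Gamma=\gamma I$, put $a=K-2\gamma$ and use instead
$$
V(Q)=\tr\Bigl(\frac a2Q^2-\frac K3Q^3\Bigr).
$$
Along \eqref{Q} we have $\dot V=\tr\bigl[(aQ-KQ^2)^2\bigr]$, and $V$ takes finitely many values where this vanishes. The same argument shows that $aQ-KQ^2\to0$. By continuity, each ordered eigenvalue of $Q$ converges to $0$ or $a/K$.
\end{proof}

\section{Summary and Discussion}

The non-Abelian Kuramoto model with Cauchy Hamiltonians is solvable in the same sense as the scalar model with Lorentzian frequencies. M\"obius transformations make each oscillator depend holomorphically on its Hamiltonian and its initial position. Hyperbolic contraction then removes the initial position from the order parameter. What remains is a single matrix equation, from which we obtain the critical couplings $2\gamma_j$ and the coherence \eqref{formula}.

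The reduction used nothing about the input $u$ except continuity and boundedness. It therefore also applies to forcing, phase lags, and finitely many interacting populations. A finite mixture of Cauchy ensembles gives one matrix equation for each component.

Several questions remain. For Gaussian Hamiltonians we have shown that both incoherence and coherence occur, but we have not located the transition, and we do not expect the bound $2/\sqrt{en}$ to be sharp. Our results take $N\to\infty$ before $t\to\infty$, so they do not control a finite population for all time. Finally, the method needs a complex direction in which the frequencies produce damping. The identity matrix supplies one for $U(n)$. There is no such direction for $SO(n)$ with $n\ge3$, and the corresponding model of rigid bodies appears to need a different idea.

\end{document}
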